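# High-spin spectroscopy of the $\Omega_{ccb}$ baryon beyond the hypercentral approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the spectrum of $\Omega_{ccb}$ at large orbital angular momentum $L$ from the full nonrelativistic three-quark Hamiltonian, with Y-shaped or pairwise confinement. Every level in a fixed energy window above the leading Regge trajectory is obtained with a proved error $O(L^{-2/3})$, which is smaller than the radial level spacing. For the leading trajectory and its radial daughters we derive a four-term mass formula with error $O(L^{-1})$. With the Y string, the intercept is that of a diquark bound by an effective tension between $0.65\sigma$ and $0.727\sigma$, instead of the customary $\sigma/2$.

**Keywords:** triply heavy baryons, potential model, Regge trajectories

## 1 Introduction

Doubly charmed baryons have been observed, but no triply heavy baryon has yet been seen. Shah and Rai [1] calculated the radial and orbital excitations of $\Omega_{ccb}$ in the hypercentral quark model, added a first-order correction to the potential, and fitted linear Regge trajectories. This baryon has also been studied in lattice QCD [2], in numerical three-body calculations [3, 4] and in quark–diquark models [5–7]. A recent fit of bottomonium and $\Omega_{bbb}$ levels favours Y-shaped confinement [8].

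The numerical calculations reach only the first few values of $L$. The closest mass formula for whole $\Omega_{ccb}$ trajectories is that of Xie, Song and Chen [9], who assume a pointlike diquark and fit the intercepts. For the three-body problem itself, Martin [10] showed that the leading term at large $L$ is classical and belongs to a quark–diquark configuration. Fleck, Silvestre-Brac and Richard [11] studied this clustering numerically. We know of no derivation of the terms beyond the leading one.

Here we derive the next three terms and prove that no level near the leading trajectory is missed. Neither a hypercentral potential nor a diquark is assumed. The rotating-frame description and the cranking formula are borrowed from nuclear physics [12]. The analytic tools are standard localization and decay estimates [13, 14].

Section 2 defines the model and gives two preparatory bounds. Section 3 contains the mass spectra, the Regge trajectories and their intercepts. Section 4 concludes.

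## 2 The model

Quarks 1 and 2 are charm quarks, quark 3 is a bottom quark, and $M_0=2m_c+m_b$. A baryon mass is $M=M_0+E$, where $E$ is an eigenvalue of

$$H=T+\sigma\mathcal L+\sum_{i<j}u_{ij}(r_{ij}).\tag{1}$$

Here $T$ is the internal kinetic energy, and the string length $\mathcal L$ is either of

$$\mathcal L_Y=\min_{\mathbf J}\sum_i|\mathbf r_i-\mathbf J|,\qquad \mathcal L_\Delta=\tfrac12\sum_{i<j}r_{ij}\le\mathcal L_Y .$$

The real potentials $u_{12}$ and $u_{13}=u_{23}$ are bounded away from the origin and satisfy

$$\sum_{i<j}|u_{ij}|\le\vartheta T+C\quad(\vartheta<1),\qquad u_{ij}(r)=-\frac ar+O(r^{-2})\quad(r\to\infty),\tag{2}$$

the first as quadratic forms. This allows the colour Coulomb force. By Hardy's inequality it also allows a small term $-b/r^2$, the pairwise form of the first-order correction in [1].

We work in the sector with $\mathbf L^2=\Lambda\equiv L(L+1)$, $L_z=L$ and sign $s$ under $1\leftrightarrow2$. Both parities are included. By the Pauli principle the $cc$ spin is 1 for $s=+$ and 0 for $s=-$. The levels of the sector, with multiplicity, are $E_0\le E_1\le\dots$. Constants $c,C>0$ do not depend on $L$.

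There are two channels: $A=(cc)b$, and $B=(cb)c$ together with its mirror image. For a pair $(i,j)$ with spectator $k$, let $\boldsymbol\rho=\mathbf r_i-\mathbf r_j$, let $\mathbf R$ point from the pair's centre of mass to $k$, and let $\theta$ be the angle between these vectors. Put

$$\nu=\frac{m_im_j}{m_i+m_j},\qquad \mu=\frac{m_k(m_i+m_j)}{M_0},\qquad d=\frac{m_j-m_i}{2(m_i+m_j)} .$$

Define $w(\boldsymbol\rho;\hat{\mathbf R})=\rho\,[\hat w(\theta)-d\cos\theta]$, where

$$\hat w_\Delta=\tfrac12,\qquad \hat w_Y=\begin{cases}\frac{\sqrt3}{2}\sin\theta,&|\cos\theta|\le\frac12,\\[2pt] 1-\frac12|\cos\theta|,&|\cos\theta|\ge\frac12 .\end{cases}\tag{3}$$

Then $w\ge(\frac12-|d|)\rho$, and $\hat w$ has a Lipschitz gradient on the sphere. Also define

$$t_\Delta=\tfrac18(1+4d^2)\rho^2\sin^2\theta,\qquad t_Y=\tfrac12(\partial_\theta w)^2 .$$

**Lemma 1.** *For both string lengths and all configurations,*

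$$0\le\mathcal L-R-w\le C\rho^2/R,\qquad |\mathcal L-R-w-t/R|\le C\rho^3/R^2 .$$

*Proof.* Place the origin at the pair's centre of mass, so that $\mathbf r_i+\mathbf r_j=2d\boldsymbol\rho$. For any $\mathbf x$,

$$0\le|\mathbf R-\mathbf x|-R+\hat{\mathbf R}\cdot\mathbf x\le \frac{x^2}{2R},\tag{4}$$

and the middle expression equals $x_\perp^2/2R+O(x^3/R^2)$. Taking $\mathbf x=\mathbf r_i,\mathbf r_j$ proves the $\Delta$ case.

For the Y string and a unit vector $\mathbf v$, convex duality gives

$$\min_{\mathbf J}\big(|\mathbf J-\mathbf r_i|+|\mathbf J-\mathbf r_j|-\mathbf v\cdot\mathbf J\big)=\max_{|\mathbf g\pm\mathbf v/2|\le1}\mathbf g\cdot\boldsymbol\rho-d\,\mathbf v\cdot\boldsymbol\rho=w(\boldsymbol\rho;\mathbf v).$$

The maximum is over a lens. It is attained on the rim if $|\cos\theta|\le\frac12$ and on a spherical face otherwise, which yields (3).

Let $\mathbf J$ be a minimizer for $\mathbf v=\hat{\mathbf R}$. Comparison with the origin gives $|\mathbf J|\le2\rho$. The tangential gradient of $w$ in $\mathbf v$ is $-\mathbf J_\perp$, so $t_Y=J_\perp^2/2$. Using $\mathbf J$ as a trial junction and applying (4) gives both upper bounds.

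Conversely, $|\mathbf R-\mathbf J'|\ge\mathbf v\cdot(\mathbf R-\mathbf J')$ for every junction $\mathbf J'$, so $\mathcal L_Y\ge\mathbf v\cdot\mathbf R+w(\boldsymbol\rho;\mathbf v)$. The choice $\mathbf v=\hat{\mathbf R}$ gives the first lower bound. Tilting $\mathbf v$ towards $-\mathbf J_\perp$ by the angle $\alpha=J_\perp/R$ gives $\mathcal L_Y\ge R-R\alpha^2/2+w+\alpha J_\perp-C\rho\alpha^2$, which is the second. ∎

In each channel we introduce a diquark Hamiltonian and a radial Hamiltonian,

$$h_D=\frac{p_\rho^2}{2\nu}+\sigma w+u_{ij}(\rho),\qquad h_R=-\frac{\partial_R^2}{2\mu}+\frac{\Lambda}{2\mu R^2}+\sigma R .\tag{5}$$

Both have discrete spectrum and act on $R\psi$. In channel $A$, $h_D$ is restricted to functions of parity $s$ in $\boldsymbol\rho$. With $\mathbf j=\boldsymbol\rho\times\mathbf p_\rho$ we have exactly

$$H=h_R+h_D+\frac{\mathbf j^2-2\mathbf L\cdot\mathbf j}{2\mu R^2}+\sigma(\mathcal L-R-w)+u_{ik}+u_{jk}.\tag{6}$$

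In the frame whose third axis is $\hat{\mathbf R}$, a state is a function of $R$ and $\boldsymbol\rho$ with components $j_3=K$, $|K|\le L$. On such a component, with the usual phases [12],

$$\mathbf L\cdot\mathbf j=K^2+\tfrac12\sum_\pm\sqrt{\Lambda-K(K\pm1)}\;j_\pm .$$

Hence, for bounded $K$ and bounded $\|\mathbf jf\|$,

$$\mathbf L\cdot\mathbf j\,f=\sqrt\Lambda\,j_xf+O(1).\tag{7}$$

The classical radius, angular velocity and energy of a channel are

$$R_L=\Big(\frac{\Lambda}{\mu\sigma}\Big)^{1/3},\qquad \Omega=\frac{\sqrt\Lambda}{\mu R_L^2}=\Big(\frac{\sigma}{\mu R_L}\Big)^{1/2},\qquad \mathcal E=\tfrac32\sigma R_L .$$

Thus $\Omega$ has order $L^{-1/3}$, while $\Omega^2$ and $1/R_L$ have order $L^{-2/3}$. With $z=R/R_L$,

$$h_R-\mathcal E=\sigma R_L\Big[-\frac{\partial_z^2}{2\Lambda}+U(z)\Big],\qquad U=\frac1{2z^2}+z-\frac32\ge0 .\tag{8}$$

Let $e_n$ and $F_n$ be the eigenvalues and normalized eigenfunctions of $h_R$. The harmonic expansion at the nondegenerate minimum $z=1$ [13] gives, for fixed $n$,

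$$e_n=\mathcal E+\sqrt3\,(n+\tfrac12)\,\Omega+O(L^{-4/3}).\tag{9}$$

We use two standard decay estimates [14].

- If $e_n-\mathcal E\le C$, the norms of $F_n$ and $F_n'$ on $|z-1|\ge\frac14$ are smaller than any power of $1/L$.
- Call $f$ rapidly decreasing if $\rho^Nf\in L^2$ for all $N$. If $(h_D-\varepsilon)f$ is rapidly decreasing, so are $f$, $\nabla f$ and $\mathbf j^2f$. The first two follow from the weighted energy estimate. The third follows by applying it to $(h_D-\varepsilon)\mathbf jf=\mathbf j(h_D-\varepsilon)f-\sigma[\mathbf j,w]f$, since $|[\mathbf j,w]|\le C\rho$.

Finally let $\mu_*=\max(\mu_A,\mu_B)$, with corresponding radius $R_*$ and energy $\mathcal E_*=\min(\mathcal E_A,\mathcal E_B)$. Put $I=\sum_{i<j}m_im_jr_{ij}^2/M_0$, $y=\sqrt{I/\mu_*}$ and $r_{\min}=\min r_{ij}$.

**Lemma 2.** *There is $\delta>0$ such that, on states with $L_z=L$,*

$$H\ge\frac{L^2}{2\mu_*y^2}+\sigma y+\sigma\delta\,r_{\min}-C .$$

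*Proof.* Write $r_{ij}=s_i+s_j$ with $s_i\ge0$, so that $\sum s_i=\mathcal L_\Delta$. If $\mu_i$ is the reduced mass for spectator $i$, then

$$I=\sum_i\mu_is_i^2+\frac2{M_0}\sum_{i<j}m_im_js_is_j .$$

We have $\mu_*-m_im_j/M_0\ge m_{\min}^2/M_0$ and $\sum_{i<j}s_is_j\ge\mathcal L_\Delta r_{\min}/3$. Therefore $\mathcal L_\Delta^2-y^2\ge2\delta\,\mathcal L_\Delta r_{\min}$ with $\delta=m_{\min}^2/(3M_0\mu_*)$. It follows that $\mathcal L\ge\mathcal L_\Delta\ge y+\delta r_{\min}$.

In mass-weighted coordinates, the vector field of rotations about the laboratory $z$ axis has squared length at most $I$. It maps $\psi$ to $iL\psi$ and annihilates $|\psi|$. Hence $|\nabla\psi|^2\ge|\nabla|\psi||^2+L^2|\psi|^2/I$. By (2), the kinetic energy of $|\psi|$ plus the expectation of $\sum u_{ij}$ is at least $-C\|\psi\|^2$. ∎

## 3 Mass spectra and Regge trajectories

Fix a window width $W>0$. In each channel let $P$ be the spectral projection of $h_D$ on $(-\infty,W+2]$. Let $\eta_\alpha$ be the eigenvalues of the finite matrix

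$$\mathsf D=P(h_D-\Omega j_x)P .$$

Arrange the numbers $e_n+\eta_\alpha$ from channels $A$ and $B$, counting $B$ once, in a single list $E_0'\le E_1'\le\dots$.

**Theorem 1.** *For all sufficiently large $L$,*

$$|E_q-E'_q|\le CL^{-2/3}\tag{10}$$

*whenever either number is at most $\mathcal E_*+W$. The estimate is uniform on compact sets of positive masses on which (2) holds uniformly.*

*Proof.* All constants below are uniform in the masses.

*Step 1: localization.* Let $\ell=\gamma L^{1/3}$, where $\gamma\le1$ is fixed in Step 2. Choose a smooth rotation-invariant partition $\sum_{k=0}^3\chi_k^2=1$ that respects $1\leftrightarrow2$ and has $|\nabla\chi_k|\le C/\ell$. For spectator $k=1,2,3$, require

- $\chi_k=1$ on $\{r_{ij}\le\ell,\ R_*/2\le y\le2R_*\}$;
- $\chi_k=0$ outside $\{r_{ij}\le2\ell,\ R_*/3\le y\le3R_*\}$.

For large $L$ these three supports are disjoint. On each of them $R$, $r_{ik}$ and $r_{jk}$ have order $L^{2/3}$. The IMS localization formula [13] gives

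$$\langle\psi,H\psi\rangle\ge\sum_k\langle\chi_k\psi,H\chi_k\psi\rangle-C\ell^{-2}\|\psi\|^2 ,$$

and $\ell^{-2}=O(\Omega^2)$.

On the support of $\chi_0$, either $r_{\min}\ge\ell$ or $y/R_*\notin(\frac12,2)$. Lemma 2 bounds $H$ there from below by $\mathcal E_*+c\ell-C$, which exceeds $\mathcal E_*+W+1$.

*Step 2: lower bound in a channel.* Let $f=\chi_k\psi$. By (2), (6) and Lemma 1,

$$\langle f,Hf\rangle\ge\langle f,(h_R+h_D-X-C\Omega^2)f\rangle,\qquad X=\frac{\mathbf 1_{\rho\le2\ell}\;\mathbf L\cdot\mathbf j}{\mu R^2}.$$

The indicator equals 1 on the support of $f$ and commutes with $\mathbf j$. Split $f=f_1+f_2$ with $f_1=Pf$. The projection commutes with $\mathbf L$, $h_R$ and $h_D$ and preserves the range of $R$. On that range,

$$|\langle g,Xg'\rangle|\le C\Omega\,\|g\|\,\|\mathbf 1_{\rho\le2\ell}\,\mathbf jg'\| .$$

For $f_2$ this gives

$$|\langle f_2,Xf_2\rangle|\le C\gamma\|f_2\|\,\|\nabla_\rho f_2\|\le C\gamma\langle f_2,(h_D+C)f_2\rangle ,$$

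with $C$ independent of $\gamma$. Since $h_D\ge W+2$ on the range of $1-P$, we can fix $\gamma$ so that $\langle f_2,(h_D-X)f_2\rangle\ge(W+\frac32)\|f_2\|^2$.

Since $\|\mathbf jf_1\|\le C\|f_1\|$, the cross term obeys

$$2|\langle f_2,Xf_1\rangle|\le\tfrac12\|f_2\|^2+C\Omega^2\|f_1\|^2 .$$

In $\langle f_1,Xf_1\rangle$, removing the indicator costs $O(\Omega/\ell)=O(\Omega^2)$ by rapid decrease. Equation (7) then replaces $X$ by $\Omega z^{-2}j_x$, at a cost $O(L^{-4/3})$. Since $z$ lies in a compact subset of $(0,\infty)$, Eq. (8) gives

$$\Omega|z^{-2}-1|\le C\Omega\sqrt U\le C\Omega^2(1+\sigma R_LU)\le C\Omega^2(1+h_R-\mathcal E).\tag{11}$$

Collecting these estimates, with the last line acting on $f_1$,

$$\begin{aligned}\langle f,Hf\rangle\ge{}&(\mathcal E_*+W+1-C\Omega^2)\|f_2\|^2\\&+\langle f_1,[h_R+\mathsf D-C\Omega^2(1+h_R-\mathcal E)]f_1\rangle .\end{aligned}$$

The pieces $\chi_1\psi$ and $\chi_2\psi$ are mirror images up to the sign $s$. Thus $\psi\mapsto(\chi_3\psi,\sqrt2\chi_2\psi,\chi_0\psi)$ is an isometry in which channel $B$ occurs once. Any eigenvalue of the operator in square brackets below $\mathcal E_*+W+1$ has $e_n-\mathcal E\le C$. The min–max principle therefore gives

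$$E_q\ge\min(E_q',\ \mathcal E_*+W+1)-C\Omega^2 .\tag{12}$$

*Step 3: upper bound.* Suppose $E_q'\le\mathcal E_*+W+1$. Take the $q+1$ products of an $F_n$ and an eigenvector of $\mathsf D$ that belong to $E_0',\dots,E_q'$. Cut them off smoothly to $\rho\le\ell$ and $\frac12\le z\le2$, leaving them unchanged on $\rho\le\ell/2$, $|z-1|\le\frac14$. In channel $B$, add the mirror image with sign $s$. Different channels then have disjoint supports.

On these supports the last three terms of (6) are at most $C(1+\rho^2)/R$. By the decay estimates, the cutoffs change the norms and the resulting quadratic form by less than any power of $1/L$. The $\mathbf j^2$ term is $O(L^{-4/3})$, and the $\mathbf L\cdot\mathbf j$ term is handled by (7) and (11). The Rayleigh quotient on the trial space is thus at most $E_q'+C\Omega^2$. Together with (12), this proves (10). ∎

The radial spacing has order $L^{-1/3}$, so (10) resolves individual daughter trajectories. The uniformity covers masses for which the two channels compete. Interchanging $m_c$ and $m_b$ gives the spectrum of $\Omega_{cbb}$.

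### Regge trajectories

We now fix the masses. Let $\varepsilon$ be a simple eigenvalue of $h_D$ in either channel, with real normalized eigenfunction $\varphi$. Since $K$ and $-K$ are degenerate, $\varphi$ has $K=0$. Define the cranking moment of inertia and an effective Coulomb strength by

$$\mathcal J=2\langle j_x\varphi,(h_D-\varepsilon)^{-1}j_x\varphi\rangle,\qquad a_{\rm eff}=2a-\sigma\langle\varphi,t\varphi\rangle+\frac{\sigma\mathcal J}{2\mu}.$$

The inverse is taken on the orthogonal complement of $\varphi$.

**Theorem 2.** *For each fixed $n$ and all large $L$, there is a level of parity $(-1)^L$ with mass*

$$\boxed{\begin{aligned}M={}&M_0+\frac32\Big(\frac{\sigma^2\Lambda}{\mu}\Big)^{1/3}+\varepsilon+\sqrt3\Big(n+\frac12\Big)\Big(\frac{\sigma^2}{\mu}\Big)^{1/3}\Lambda^{-1/6}\\&-a_{\rm eff}\Big(\frac{\mu\sigma}{\Lambda}\Big)^{1/3}+O(L^{-1}).\end{aligned}}\tag{13}$$

*If $m_b>m_c$ and $\varepsilon$ is the lowest level of channel $A$ in the sector $s$, this level is $M_0+E_n$.*

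*Proof.* Define rapidly decreasing functions orthogonal to $\varphi$ by

$$\begin{aligned}(h_D-\varepsilon)\varphi_1&=j_x\varphi,\\ (h_D-\varepsilon)\varphi_2&=j_x\varphi_1-\tfrac12\mathcal J\varphi,\\ (h_D-\varepsilon)\varphi_3&=-\sigma(t-\langle t\rangle)\varphi .\end{aligned}$$

Each right side is orthogonal to $\varphi$, and the solutions have $|K|\le2$. Put $\omega=\sqrt\Lambda/\mu R^2$ and

$$\Phi=\varphi+\omega\varphi_1+\omega^2\varphi_2+\varphi_3/R .$$

Let $\Psi$ be $F_n\Phi$, cut off and symmetrized as in Step 3. The cutoff errors are again negligible. By (2), (6), (7) and Lemma 1,

$$H\Psi=\Big[h_R+h_D-\omega j_x+\frac{\sigma t-2a}{R}\Big]\Psi+O(L^{-4/3})$$

in norm. The definitions of the $\varphi_i$ give

$$\Big[h_D-\omega j_x+\frac{\sigma t-2a}{R}\Big]\Phi=\Big[\varepsilon-\frac{\mathcal J\omega^2}{2}+\frac{\sigma\langle t\rangle-2a}{R}\Big]\Phi+O(L^{-1}),$$

because the omitted terms carry a factor $\omega^3$, $\omega/R$ or smaller.

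By (8) and (9), $\|F_n'\|=O(L^{-1/6})$, and $\|(z-1)F_n\|=O(L^{-1/2})$ on the support. Also $\|\partial_R\Phi\|=O(L^{-1})$. Hence $h_R\Psi=e_n\Psi+O(L^{-7/6})$, and replacing $R$ by $R_L$ in the last bracket costs $O(L^{-7/6})$. Using $\Omega^2=\sigma/\mu R_L$, we obtain

$$\|(H-e_n-\varepsilon+a_{\rm eff}/R_L)\Psi\|\le CL^{-1}\|\Psi\| .$$

The leading part of $\Psi$ has parity $(-1)^L$, so projection on this parity preserves the estimate. The spectral theorem and (9) give (13).

If $m_b>m_c$, then $\mu_A>\mu_B$ and $\mathcal E_B-\mathcal E_A\to\infty$. Apply Theorem 1 with $W>\varepsilon$. The lowest eigenvalue of $\mathsf D$ is $\varepsilon+O(\Omega^2)$, and the others lie a finite distance above it. So $E_q=e_q+\varepsilon+O(\Omega^2)$ for each fixed $q$. These levels are $\sqrt3\,\Omega\gg\Omega^2$ apart, and the level found must be $E_n$. ∎

The ground state of $h_D$ is positive and simple. Equation (13) therefore always gives the leading $cc$-spin-1 trajectory and its daughters. It also gives a $(cb)c$ family for each value of the $cc$ spin. For $\Delta$ confinement and the ground state of channel $A$, one has $\mathcal J=0$ and $a_{\rm eff}=2a-\sigma\langle\rho^2\rangle/12$.

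### Intercepts

Let $\varepsilon_l(\tau)$ be the lowest level with angular momentum $l$ of $p^2/m_c+\tau\rho+u_{12}$. In channel $A$, $\Delta$ confinement gives the intercepts $\varepsilon_0(\sigma/2)$ for $s=+$ and $\varepsilon_1(\sigma/2)$ for $s=-$. Let $\varepsilon_Y^\pm$ be the corresponding lowest levels for the Y string.

**Theorem 3.** *(i) If $u_{12}=-a/r-b/r^2$ with $a,b\ge0$, then*

$$\varepsilon_0(0.65\,\sigma)\le\varepsilon_Y^+\le\varepsilon_0(0.727\,\sigma).\tag{14}$$

*(ii) The level $\varepsilon_Y^-$ is simple, so (13) also gives the leading $cc$-spin-0 trajectory and its daughters.*

*Proof.* (i) Integrating (3) over the sphere gives the mean and variance

$$\bar w=\frac12+\frac{\pi\sqrt3}{24}=0.72672\ldots,\qquad v=\frac{13}{24}-\bar w^2=0.01353\ldots$$

An S-wave trial function gives the upper bound.

For the lower bound, split an even function as $f_S+f_\perp$, where $f_\perp$ contains the waves $l\ge2$. For any $\kappa>0$, the inequality $\hat w_Y\ge\frac12$ and Cauchy–Schwarz on the cross term give

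$$\langle\rho\hat w_Y\rangle_f\ge(\bar w-v/\kappa)\langle\rho\rangle_{f_S}+(\tfrac12-\kappa)\langle\rho\rangle_{f_\perp}.$$

Taking $\kappa=0.18$ yields $\varepsilon_Y^+\ge\min\{\varepsilon_0(0.65\sigma),\varepsilon_2(0.32\sigma)\}$. It remains to show that the first entry is the smaller.

First take $u_{12}=0$ and use units $(\sigma^2/m_c)^{1/3}$. The first Airy zero gives $\varepsilon_0(0.65\sigma)=2.3381\ldots\times0.65^{2/3}<1.76$. The inequality $\rho\ge2\rho_0-\rho_0^2/\rho$ and the hydrogen spectrum, optimized over $\rho_0$, give $\varepsilon_2(0.32\sigma)\ge\frac32\,18^{1/3}\,0.32^{2/3}>1.83$.

Now switch on $\lambda u_{12}$ with $0\le\lambda\le1$. Let $f_0,f_2>0$ be the two reduced radial ground states. Their Wronskian $f_2'f_0-f_2f_0'$ vanishes at $0$ and $\infty$ and has derivative

$$f_0f_2\big[6/\rho^2-0.33\,m_c\sigma\rho-\text{const}\big].$$

The bracket is decreasing, so the Wronskian is nonnegative and $f_2/f_0$ is nondecreasing. Since $u_{12}$ is nondecreasing, $\langle u_{12}\rangle_2\ge\langle u_{12}\rangle_0$. By the Feynman–Hellmann theorem, $\varepsilon_2(0.32\sigma)-\varepsilon_0(0.65\sigma)$ cannot decrease with $\lambda$.

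(ii) Let $\rho_3$ lie along the axis, and classify states by their parities in $\rho_1,\rho_2,\rho_3$. An odd state is odd in at least one coordinate. The lowest state odd in $\rho_3$ is the Dirichlet ground state of a half-space, so it is simple and axially symmetric. It suffices to show that it lies strictly below the lowest state $f$ odd in $\rho_1$, which is even in $\rho_3$.

We use polarization [15]. On the quadrant $\rho_1,\rho_3>0$ take $f>0$, and let $\tilde f$ be its image under $\rho_1\leftrightarrow\rho_3$. Set $g=\max(f,\tilde f)$ for $\rho_3>\rho_1$ and $g=\min(f,\tilde f)$ for $\rho_3<\rho_1$. Then $g$ vanishes at $\rho_3=0$. It has the same norm, kinetic energy and $u_{12}$ energy as $f$.

Because $\hat w_Y$ decreases strictly with $|\cos\theta|$, the string energy of $g$ is strictly lower unless $f\ge\tilde f$ throughout $\rho_3>\rho_1$. That fails near $\rho_1=0$, where $f$ vanishes and $\tilde f$ does not. Extending $g$ evenly in $\rho_1$ and oddly in $\rho_3$ completes the proof. ∎

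### Comparison with earlier results

Table 1 evaluates the closed-form coefficients for the masses of [1], $m_c=1.275$ GeV and $m_b=4.67$ GeV, with $\sigma=0.18$ GeV². The fourth row follows from Theorem 1, since $j_x$ has eigenvalues $m_x=0,\pm1$ on a P-wave diquark.

**Table 1.** Terms of $M-M_0$ for $\Omega_{ccb}$ (in GeV).

| Family | $cc$ spin | Coefficient of $\Lambda^{1/3}$ | Intercept | Coefficient of $\Lambda^{-1/6}$ |
|---|---|---|---|---|
| $(cc)b$, Y | 1 | 0.405 | $\varepsilon_Y^+$ | $0.467(n+\frac12)$ |
| $(cc)b$, Y | 0 | 0.405 | $\varepsilon_Y^-$ | $0.467(n+\frac12)$ |
| $(cc)b$, $\Delta$ | 1 | 0.405 | $\varepsilon_0(\sigma/2)$ | $0.467(n+\frac12)$ |
| $(cc)b$, $\Delta$ | 0 | 0.405 | $\varepsilon_1(\sigma/2)$ | $0.467(n+\frac12)-0.270\,m_x$ |
| $(cb)c$, Y or $\Delta$ | 0 and 1 | 0.471 | lowest level of $h_D$ | $0.543(n+\frac12)$ |

In the hypercentral model [1], the lowest spatial levels of the two $cc$ spins are degenerate for $L\ge1$. In the three-body problem their separation tends to a positive constant. The approach to that constant distinguishes the two confinement laws: the correction is $-\Omega+O(L^{-2/3})$ for $\Delta$ and only $O(L^{-2/3})$ for Y. The first-order term $-b/r^2$ lowers the intercept by a constant, and between the two clusters it contributes only $O(L^{-4/3})$. The straight lines of [1] in the $(J,M^2)$ plane can hold only as local fits to (13).

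The quark–diquark formula [9] binds the diquark with tension $\sigma/2$. For the leading $\Delta$ trajectory this is the correct limit. For the Y string it is not, by (14). With $u_{12}=0$ and the parameters above, the Airy formula puts the missing energy between 82 and 123 MeV. Even for $\Delta$ confinement, a $cb$ diquark feels an extra constant force along the string, through the term $-d\rho\cos\theta$.

Reference [9] also has a trajectory on which the $cc$ pair carries all the angular momentum. Its theoretical coefficient of $L^{2/3}$ is $\frac32(\sigma^2/2m_c)^{1/3}$. Since $\mu_A<2m_c$, such a trajectory would eventually lie below the bound of Lemma 2, so it cannot belong to the spectrum of (1) at large $L$. The lowest $cc$-spin-0 states instead run parallel to the spin-1 trajectory.

## 4 Conclusion

We have derived the high-spin spectrum of $\Omega_{ccb}$ from the three-quark Hamiltonian with controlled errors. Theorem 1 accounts for every level in a fixed window above the leading trajectory. Equation (13) adds the intercept, the daughter spacing and the effective Coulomb term to the known leading behaviour. These coefficients are fixed by the quark Hamiltonian through a two-body problem, with no further fit. The Y string leaves two signatures: a larger intercept, and a spin-0 diquark aligned with the string.

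The results are asymptotic. We have not evaluated the constants in the error terms, so we do not improve the numerical values of the lowest S-, P- and D-wave masses. Spin-dependent forces and magnetic moments are not treated. As in [1], the kinematics is nonrelativistic, which limits physical applications to $L$ below about $\mu_A^2/\sigma\approx15$.

## References

[1] Z. Shah and A. K. Rai, arXiv:1803.02090.

[2] Z. S. Brown, W. Detmold, S. Meinel and K. Orginos, Phys. Rev. D **90**, 094507 (2014).

[3] G. Yang, J. Ping, P. G. Ortega and J. Segovia, Chin. Phys. C **44**, 023102 (2020).

[4] G.-L. Yu et al., *Systematic analysis of the mass spectra of triply heavy baryons*, arXiv:2501.01803.

[5] R. N. Faustov and V. O. Galkin, Phys. Rev. D **105**, 014013 (2022).

[6] Ö. Çakır and H. Mutuk, arXiv:2604.18796.

[7] C. A. Bokade and Bhaghyesh, arXiv:2607.23072.

[8] J. Zhao, S. Shi and P. Zhuang, arXiv:2611.27014.

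[9] J.-Q. Xie, H. Song and J.-K. Chen, arXiv:2407.18280.

[10] A. Martin, Z. Phys. C **32**, 359 (1986).

[11] S. Fleck, B. Silvestre-Brac and J.-M. Richard, Phys. Rev. D **38**, 1519 (1988).

[12] D. R. Inglis, Phys. Rev. **96**, 1059 (1954); A. Bohr and B. R. Mottelson, *Nuclear Structure*, Vol. II (Benjamin, 1975).

[13] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).

[14] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[15] F. Brock and A. Yu. Solynin, Trans. Amer. Math. Soc. **352**, 1759 (2000).
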